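# Adaptive Detection of Long Monotone Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that an array $f\colon[n]\to\mathbb R$ is $\varepsilon$-far from having no increasing subsequence of length $k$. Ben-Eliezer, Letzter and Waingarten showed that, for constant $k$ and $\varepsilon$, such a subsequence can be found with the optimal number $O(\log n)$ of adaptive queries. Their bound grows like $k^{O(k^2)}$ and is vacuous once $k$ exceeds $\sqrt{\log n}$. We give an algorithm that makes $(k/\varepsilon)^{O(\log k)}\log n$ queries, for all $k$, $\varepsilon$ and $n$, in $\lceil\log k\rceil+2$ rounds. Thus, for constant $\varepsilon$, testing whether the longest increasing subsequence is shorter than $k$ takes $n^{o(1)}$ queries for every $k=2^{o(\sqrt{\log n})}$. Our methods also give polylogarithmic testers for monotone patterns of any fixed length on grids of any fixed dimension. Such a tester was previously known for length three in dimension two.

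## 1 Introduction

For an array $f\colon[n]\to\mathbb R$, write $x\prec y$ if $x<y$ and $f(x)<f(y)$. A *$k$-chain* is a sequence $x_1\prec\dots\prec x_k$. The array is *$k$-free* if it has no $k$-chain, and *$\varepsilon$-far from $k$-free* if at least $\varepsilon n$ entries must be changed to make it so. Being $2$-free is monotonicity. In general, being $k$-free says that the longest increasing subsequence (LIS) is shorter than $k$.

Newman, Rabinovich, Rajendraprasad and Sohler [NRRS19] introduced the problem of testing $k$-freeness. For constant $k$, its non-adaptive complexity with one-sided error is $\Theta((\log n)^{\lfloor\log k\rfloor})$ [BCLW19]. Ben-Eliezer, Letzter and Waingarten [BLW22] proved that its adaptive complexity is $\Theta(\log n)$. Their upper bound, the best we know of, is
$$\big(k^k\log^k(1/\varepsilon)/\varepsilon\big)^{O(k)}\cdot\log n .$$
In the LIS problem, however, $k$ is part of the input. We therefore consider the following task.

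> *Given $k$, $\varepsilon$ and query access to an array that is $\varepsilon$-far from $k$-free, find a $k$-chain efficiently in terms of all three parameters $n$, $k$ and $\varepsilon$.*

Our main result keeps the optimal dependence on $n$ and reduces the dependence on $k$ from exponential to quasi-polynomial.

**Theorem 1.1.** *There is a randomized algorithm with the following guarantee, for all $n,k\ge2$ and $\varepsilon\in(0,1)$. If $f\colon[n]\to\mathbb R$ contains at least $\varepsilon n/k$ disjoint $k$-chains, and in particular if $f$ is $\varepsilon$-far from $k$-free, the algorithm outputs a $k$-chain with probability at least $9/10$. It makes*
$$q=(k/\varepsilon)^{O(\log k)}\cdot\log n$$
*queries in $\lceil\log k\rceil+2$ rounds and runs in time $O(q\log q)$. The implied constants are absolute.*

The factor $\log n$ is necessary for every fixed $k$, even with two-sided error [F04, NRRS19]. Since a $k$-chain certifies that the LIS has length at least $k$, we obtain the following.

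**Corollary 1.2.** *For every $k\ge2$, the property of having LIS shorter than $k$ is testable with one-sided error using $(k/\varepsilon)^{O(\log k)}\log n$ queries. This is $n^{o(1)}$ whenever $k/\varepsilon=2^{o(\sqrt{\log n})}$.*

One ingredient of the proof works in any dimension. For $f\colon[n]^d\to\mathbb R$, write $x\prec y$ if $x\le y$ coordinatewise and $f(x)<f(y)$. Define chains and freeness as before, with distance measured as a fraction of $n^d$.

**Theorem 1.3.** *If $f\colon[n]^d\to\mathbb R$ is $\varepsilon$-far from $k$-free, then a $k$-chain can be found with probability at least $9/10$ using $\big(k(2\log n)^d/\varepsilon\big)^{O(k)}$ non-adaptive queries.*

We do not achieve polynomial dependence on $k$. Whether $\mathrm{poly}(k/\varepsilon)\cdot\log n$ queries suffice on the line remains open.

### 1.1 Related Work

Saks and Seshadhri [SS17] estimate the LIS to within $\varepsilon n$ in polylogarithmic time. That guarantee is informative when the LIS has linear length, whereas the chains we seek are much shorter. For non-monotone patterns of constant length, Newman and Varma [NV24] gave adaptive testers making $n^{o(1)}$ queries.

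Chandramouleeswaran, Newman, Pelleg and Varma [CNPV25] began the systematic study of order patterns on grids. They proved the polylogarithmic bound of Theorem 1.3 for $k=3$ and $d=2$. Chandramouleeswaran, Mishra and Varma [CMV26] reduce testing $k$-freeness on arrays with $r$ distinct values to testing it on arrays of length $\mathrm{poly}(kr/\varepsilon)$. Combined with Theorem 1.1, their reduction gives a tester making $(k/\varepsilon)^{O(\log k)}\log r$ queries.

### 1.2 Main Ideas and Techniques

The algorithm of [BLW22] recurses to depth $k$, and each level lowers the density of the chains being sought. Our recursion has depth $\log k$, and its analysis uses a single structure fixed in advance, so no loss of density accumulates. In this overview, "dense" and "few" hide polynomials in $k/\varepsilon$.

**Blocks.** Fix many disjoint $k$-chains, and consider the pairs formed by their $j$-th and $(j+1)$-st points. Suppose that a dense set of these pairs in an interval all cross the same position, or all cross the same value. Sort them by the other coordinate and cut them into runs. Every left point of one run then precedes, in the order $\prec$, every right point of the next run. We call two such sets a *block*. This refines the median argument of [NRRS19]. Walking at random through blocks produces a random $k$-chain, each of whose steps is spread over a dense subset of an interval.

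**Few scales.** A point lies in about $\log n$ dyadic intervals, and we cannot afford to recurse on all of them. We therefore descend the dyadic tree while maintaining a list of value thresholds, which play a role similar to the splitters of [SS17]. An interval is *critical* if a sample from it contains a well-separated increasing pair that no earlier threshold cuts. That pair then supplies a new threshold.

If a typical point lies in many critical intervals, the Erdős–Szekeres theorem finds a $k$-chain among these pairs. Otherwise, either blocks can be built almost entirely at critical or very short intervals, or the leftover pairs are spread thinly over many scales and sampling finds a $k$-chain. Both arguments are relatives of the growing suffixes of [BCLW19].

**Halving.** To connect two points of the random chain, we guess the middle point and recurse on both halves, as in Savitch's algorithm [S70]. One of the two halves moves at a scale no larger than the other's. We show that the admissible middle points usually fill a dense part of an interval at that smaller scale, around one of the two endpoints. There are few such intervals to try. Each of the $\log k$ levels therefore costs a factor $\mathrm{poly}(k/\varepsilon)$, and the factor $\log n$ is paid only once.

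### 1.3 Notation

Logarithms are in base $2$. Let $M$ be the least power of two with $M\ge Ck/\varepsilon$, where $C$ is a sufficiently large absolute constant. Thus $M$ is large and $k\le M/C$. We make no attempt to optimize powers of $M$. We set
$$R=M^{18},\qquad D=M^{21},\qquad P=M^{81}.$$

Replacing $f(x)$ by $(f(x),-x)$, ordered lexicographically, does not change $\prec$. So we may assume that all values are distinct.

An array that is $\varepsilon$-far from $k$-free has at least $\varepsilon n/k$ disjoint $k$-chains. Indeed, take a maximal family of disjoint $k$-chains, and overwrite each of its entries by the value of the nearest entry outside the family. The result is $k$-free.

We pad the input as follows. Let $n_0$ be its original length. From now until the end of Section 3, $n$ is the least power of two that is at least $2n_0$. Place the input after a uniformly random *offset* in $\{0,\dots,n/2-1\}$. Fill the positions before it with decreasing values above all of its values, and the positions after it with decreasing values below all of its values. The new points are comparable to nothing.

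Fix a family of $N\ge\varepsilon n_0/k\ge n/M$ disjoint $k$-chains, and let $L_j$ be the set of their $j$-th points. A *link of gap $j$* is the pair formed by the $j$-th and $(j+1)$-st points of one of these chains. These are its *left* and *right* points.

A dyadic interval of *level* $t$ has length $2^t$, and $I_t(x)$ is the one containing $x$. The *ancestors* of a point or dyadic interval are the dyadic intervals containing it. The *home* of a link is the smallest dyadic interval containing both of its points. An interval lies *between* $a$ and $b$ if it is contained in the open interval $(a,b)$. We repeatedly use the following fact:
$$\text{if } b-a\ge M2^s,\text{ then at least } M/2 \text{ dyadic intervals of level } s \text{ lie between } a \text{ and } b. \tag{1}$$

## 2 A structural dichotomy

In this section we show that either direct sampling finds a $k$-chain, or almost all links can be rearranged into blocks at a few identifiable scales. We begin with the definitions. Give every dyadic interval $I$ an independent sample $T(I)$ of $M^{34}$ uniformly random points of $I$.

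**Definition 2.1 (Active intervals).** We classify dyadic intervals from the top down. Some will be *critical*, and each critical interval will have a *threshold*.

- The thresholds of the critical proper ancestors of $I$ cut the values into the *bands* of $I$. Two values are in the same band if, for each such threshold $\theta$, both are at most $\theta$ or both exceed $\theta$.
- $I$ is *short* if $|I|<M^{15}$. It is *saturated* if it has $R$ critical proper ancestors.
- $I$ is *critical* if it is neither short nor saturated, and $T(I)$ contains points $a\prec b$, with values in the same band of $I$, such that $b-a\ge|I|/M^{14}$. The first such pair is the *witness* of $I$, and $f(b)$ is the threshold of $I$.
- $I$ is *active* if it is critical or short.

Every point has at most $R$ critical ancestors, and hence at most $2R$ active ones. They can be determined by querying $T(I)$ for all ancestors $I$ of the point.

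**Definition 2.2 (Block systems).** A *block* of gap $j$ consists of sets $U\subseteq L_j$ and $V\subseteq L_{j+1}$, together with an active interval $I\supseteq U\cup V$, such that

- $|U|=|V|\ge|I|/D$, and
- $u\prec v$ for all $u\in U$ and $v\in V$.

The level of the block is the level of $I$. A *block system* gives, for each gap, a collection of blocks whose sets $U$ are pairwise disjoint and whose sets $V$ are pairwise disjoint. Its *deficit* is the number of points of $L_1\cup\dots\cup L_{k-1}$ that lie in no set $U$.

A *direct trial* chooses a uniformly random $x\in[n]$. For every ancestor $I$ of $x$, it queries $T(I)$ and a fresh sample $T'(I)$ of the same size. It succeeds if the queried points contain a $k$-chain. The next lemma is the source of the chains that direct trials find.

**Lemma 2.3.** *Let $a_i\prec b_i$ for $i\in[k^2]$, where $a_{k^2}<\dots<a_1<b_1<\dots<b_{k^2}$. Suppose that $f(b_j)$ does not lie between $f(a_i)$ and $f(b_i)$ for any $i<j$. Then the points $a_i$ contain a $k$-chain, or the points $b_i$ do.*

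**Proof.** By the Erdős–Szekeres theorem, the sequence $f(b_1),\dots,f(b_{k^2})$ has a monotone subsequence of length $k$. If it is increasing, it is a $k$-chain. Suppose it is decreasing. For indices $i<j$ in it we have $f(b_j)<f(b_i)$, so the hypothesis gives $f(a_j)<f(b_j)<f(a_i)$. Thus $a_j\prec a_i$. ∎

Call an interval $I$ *dense* if it is neither short nor saturated and it contains sets $A$ and $B$ with the following properties:

- each has size at least $|I|/M^{33}$;
- all their values lie in one band of $I$;
- $a\prec b$ and $b-a\ge|I|/M^{14}$ for all $a\in A$ and $b\in B$.

A dense interval that is not critical is *missed*.

**Lemma 2.4.** *Let $p$ be the probability that a direct trial succeeds. The expected fraction of points that lie in a saturated or missed interval is at most $p+2M^{-3}$.*

**Proof.** We start with saturated intervals. Fix the offset and the samples $T(\cdot)$, and reveal the ancestors of a uniformly random $x$ from the top down. Put $g=15\log M$. Select the first critical ancestor, then the first critical ancestor at least $g$ levels below it, and so on.

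Call a selected interval of level $t$ *successful* if $I_{t-g}(x)$ lies between the two points of its witness. By (1), this has conditional probability at least $M^{-14}/2$. If $x$ lies in a saturated interval, then at least $R/g\ge M^{17}$ intervals are selected. By a Chernoff bound, the probability that $M^{17}$ intervals are selected and fewer than $k^2$ of them are successful is at most $M^{-3}$.

The witnesses of successful intervals are nested. No inner witness is cut by the threshold of an outer one, since its values lie in a single band. So by Lemma 2.3, any $k^2$ of these witnesses contain a $k$-chain, and the direct trial succeeds. Hence $x$ lies in a saturated interval with probability at most $p+M^{-3}$.

We turn to missed intervals. Whether $I$ is dense is determined before $T(I)$ is drawn. If it is dense, then $T(I)$ meets both $A$ and $B$, making $I$ critical, except with probability $2e^{-M}\le1/2$. A fixed point has at most $R$ critical ancestors, so it has at most $2R$ dense ancestors in expectation. It therefore lies in a missed interval with probability at most $4Re^{-M}\le M^{-3}$. ∎

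An active interval $I$ *catches* a link $(a,b)$ in either of two cases:

1. $I$ is the home of the link.
2. $I$ is critical and contains $a$ and $b$, and its threshold $\theta$ satisfies $f(a)\le\theta<f(b)$.

**Lemma 2.5.** *There is a block system whose deficit is at most the number of uncaught links plus $16kn/M^3$.*

**Proof.** Fix a gap. Assign each caught link to one interval that catches it, and to one case that applies. This gives at most two groups of links per active interval $I$.

Sort a group of the first kind by the values of its left points, and a group of the second kind by their positions. If $(a,b)$ comes before $(a',b')$ in a group, then $a\prec b'$:

- In the first case, $a$ is in the left half of $I$ and $b'$ is in the right half, while $f(a)<f(a')<f(b')$.
- In the second case, $a<a'<b'$, while $f(a)\le\theta<f(b')$.

Let $h=\lceil|I|/D\rceil$. If $h=1$, make each link a block. Otherwise, cut the sorted group into consecutive runs of $h$ links, discarding a remainder of fewer than $h$. Form a block from the left points of each run and the right points of the next run. Fewer than $2h\le4|I|/D$ left points of the group are unused.

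The active intervals have total length at most $2Rn$. So at most $16Rn/D=16n/M^3$ left points of caught links are unused in each gap. ∎

It remains to account for uncaught links. A link $(a,b)$ with home $I$ is *wide* if $b-a\ge|I|/M^3$. It is *stray* if it is wide and uncaught, and is not contained in any saturated or missed interval.

The home of a stray link is not active, saturated or missed, so it is not dense. Moreover, the two values of a stray link lie in a single band of every dyadic interval containing the link.

**Lemma 2.6.** *Fix a gap, and let $I$ be the home of a stray link.*

1. *At most $|I|/M^{10}$ stray links of the gap have home $I$.*
2. *For every value $v$, at most $3|I|/M^{14}$ stray links $(a,b)$ of the gap are contained in $I$ and satisfy $f(a)<v<f(b)$.*

**Proof.** We show that a violation of either statement would make $I$ dense.

By (1), each link counted in the first statement has a dyadic interval of length $|I|/M^4$ between its points. There are $M^4$ such subintervals of $I$, and $I$ has at most $R$ bands. So if the first statement fails, some $m>|I|/M^{32}$ links share both a subinterval and a band. Sort them by the values of their left points. Let $A$ be the left points of the first $\lceil m/2\rceil$ links, and let $B$ be the right points of the last $\lceil m/2\rceil$. These sets show that $I$ is dense.

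Now suppose that $m>3|I|/M^{14}$ links violate the second statement. All their values lie in the band containing $v$. Sort them by the positions of their left points. Let $A$ be the left points of the first $\lceil m/3\rceil$ links, and let $B$ be the right points of the last $\lceil m/3\rceil$. For $a\in A$ and $b\in B$ we have $f(a)<v<f(b)$ and $b-a\ge m-2\lceil m/3\rceil+2\ge m/3$. Again $I$ is dense. ∎

**Lemma 2.7.** *Fix the offset and the samples $T(\cdot)$. If some gap has at least $n/M^2$ stray links, then a direct trial succeeds with probability at least $M^{-7}$.*

**Proof.** Put $g=4\log M$. Keep at least $n/(gM^2)$ stray links of this gap whose homes have levels in a single residue class modulo $g$. Below, $t$ ranges over the levels $t\ge g$ in this class.

Let $E_t(x)$ be the set of kept links that have home $I_t(x)$ and have $I_{t-g}(x)$ between their points. Put $\mu_t(x)=|E_t(x)|/2^t$. Lemma 2.6 gives $\mu_t(x)\le M^{-10}$. By (1), a kept link whose home has level $t$ belongs to $E_t(x)$ for at least $2^t/(2M^3)$ points $x$. Hence, for uniformly random $x$,
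$$\mathbb E\sum_t\mu_t(x)\ge\frac1{2gM^5}\ge M^{-6}.$$

Consider the following auxiliary experiment. Choose $x$ uniformly. Independently for each $t$, with probability $M^9\mu_t(x)$, *hit* a uniformly random link of $E_t(x)$. The links that are hit are nested, and their number $H$ satisfies $\mathbb EH\ge M^3$.

Condition on $J=I_{t-g}(x)$ and on a link $(a,b)$ being hit at level $t$. Then $x$ is uniform in $J$, and all hits at lower levels are contained in $J$. A kept link inside $J$ whose home has level $s$ is hit with probability at most
$$\frac{2^s}{|J|}\cdot\frac{M^9}{2^s}=\frac{M^9}{|J|}.$$
This has two consequences.

- The expected number of lower hits is at most $M^9$. Therefore $\mathbb EH^2\le3M^9\,\mathbb EH$.
- By Lemma 2.6, the expected number of lower hits $(a',b')$ with $f(a')<f(b)<f(b')$ is at most $(3\cdot2^t/M^{14})\cdot M^9/2^{t-g}=3/M\le1/2$.

Let $H'$ count the hits $(a,b)$ for which no such lower hit exists. Then $\mathbb EH'\ge\mathbb EH/2$. Since $k^2\le\mathbb EH/4$, the Cauchy–Schwarz inequality gives
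$$\frac{\mathbb EH}4\le\mathbb EH'-k^2\le\mathbb E\big[H\cdot\mathbf 1_{H'\ge k^2}\big]\le\sqrt{3M^9\,\mathbb EH\cdot\Pr[H'\ge k^2]}.$$
Thus $\Pr[H'\ge k^2]\ge M^{-6}/48$. When $H'\ge k^2$, Lemma 2.3 gives a $k$-chain among the left points of the hits or among their right points. One of these two events has probability at least $M^{-7}$. Suppose it is the first, as the second is handled identically.

Given $x$, the sample $T'(I_t(x))$ contains the left point of a link of $E_t(x)$ with probability at least
$$1-(1-\mu_t(x))^{2M^9}\ge M^9\mu_t(x).$$
The first such point comes from a uniformly random link of $E_t(x)$, and different levels are independent. So we can couple the direct trial with the experiment in such a way that it queries the left point of every hit. ∎

We now combine the lemmas.

**Theorem 2.8 (Dichotomy).** *At least one of the following holds.*

1. *A direct trial succeeds with probability at least $M^{-8}$.*
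2. *With probability at least $1/2$ over the offset and the samples $T(\cdot)$, there is a block system of deficit at most $N/4$.*

**Proof.** Suppose the first alternative fails. By Lemma 2.7, with probability at least $1-1/M$, every gap has fewer than $n/M^2$ stray links.

Consider a link $(a,b)$, and let $\lambda$ be the largest power of two not exceeding $M^3(b-a)$. If the link is not wide, then $\lambda\le n/2$ and its points lie in different dyadic intervals of length $\lambda$. Over the random offset, this has probability at most $(b-a)/\lambda\le2M^{-3}$.

Each point is the left point of at most one link. Together with Lemma 2.4, this shows that the expected number of links that are not wide, or are contained in a saturated or missed interval, is at most $5n/M^3$. By Markov's inequality there are at most $20n/M^3$ such links with probability at least $3/4$.

Every other uncaught link is stray. So with probability at least $1/2$, Lemma 2.5 gives a block system of deficit at most
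$$\frac{20n}{M^3}+\frac{kn}{M^2}+\frac{16kn}{M^3}\le\frac n{4M}\le\frac N4.\qquad∎$$

## 3 The Algorithm

We prove Theorem 1.1 by repeating a procedure `Explore`, described in Section 3.2. Its guarantees are as follows.

**Theorem 3.1.** *`Explore` outputs a $k$-chain with probability at least $M^{-42}$.*

**Lemma 3.2.** *`Explore` makes $M^{O(\log k)}\log n$ queries in $\lceil\log k\rceil+2$ rounds.*

We first show that a block system yields many pairs of points that can be connected by repeated halving. We then prove Theorem 3.1, and finally Lemma 3.2.

### 3.1 Linked Pairs

Fix the offset and the samples $T(\cdot)$, and hence the active intervals.

**Definition 3.3.** A pair $(x,y)$ is *$1$-linked* if $x\prec y$. For $m\ge2$, a point $z$ *$m$-splits* $(x,y)$ if $(x,z)$ is $\lfloor m/2\rfloor$-linked and $(z,y)$ is $\lceil m/2\rceil$-linked. The pair $(x,y)$ is *$m$-linked* if some active ancestor $J$ of $x$ or of $y$ contains at least $|J|/P$ points that $m$-split it.

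**Lemma 3.4.** *Suppose there is a block system of deficit at most $N/4$. Choose $x\in[n]$ uniformly at random, and choose one uniformly random point from each active ancestor of $x$. With probability at least $M^{-41}$, one of these points $y$ makes $(x,y)$ a $(k-1)$-linked pair.*

**Proof.** Define a matrix $W_j$ on $L_j\times L_{j+1}$. Set $W_j(u,v)=1/|V|$ if $u\in U$ and $v\in V$ for a block of gap $j$, and set all other entries to zero. All its row and column sums are at most $1$.

For $i<j$, let $W_{ij}=W_i\cdots W_{j-1}$, and let $W_{ii}$ be the identity. These matrices also have row and column sums at most $1$. The entry $W_{ij}(x,y)$ is the probability that a random walk through blocks, started at $x\in L_i$, reaches $y\in L_j$.

Place one unit of mass on each point of $L_1$ and move it by the walk. No point ever holds more than one unit, and mass disappears only at points lying in no set $U$. Therefore
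$$\sum_{x,y}W_{1k}(x,y)\ge 3N/4.\tag{2}$$

Write $W_{ij}=\sum_tW^t_{ij}$, where $W^t_{ij}$ counts the walks whose highest block has level $t$.

**Claim.** *If $W^t_{ij}(x,y)>0$, then $I_t(x)=I_t(y)$ and this interval is active. Moreover, $W^t_{ij}(x,y)\le kD/2^t$.*

*Proof of the claim.* A step through a block of level at most $t$ stays within one dyadic interval of level $t$. So the whole walk stays in $I_t(x)$. This is the interval of its highest block, and is therefore active.

For the bound, let $B_l$ be the part of $W_l$ that comes from blocks of level $t$. Its entries are at most $D/2^t$. Entrywise,
$$W^t_{ij}\le\sum_{l=i}^{j-1}W_{il}\,B_l\,W_{l+1,j}.$$
The first factor in each term has row sums at most $1$, and the last has column sums at most $1$. So each term has entries at most $D/2^t$. ∎

Let $\beta_{ij}$ be the sum of $W_{ij}(x,y)$ over all pairs $(x,y)$ that are not $(j-i)$-linked. By the definition of a block, $\beta_{i,i+1}=0$. Now let $m=j-i\ge2$ and $l=i+\lfloor m/2\rfloor$, and expand $W_{ij}=W_{il}W_{lj}$.

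The triples $(x,z,y)$ in which $(x,z)$ is not $(l-i)$-linked contribute at most $\beta_{il}$. Those in which $(z,y)$ is not $(j-l)$-linked contribute at most $\beta_{lj}$. Hence $\beta_{ij}\le\beta_{il}+\beta_{lj}+\Gamma$, where
$$\Gamma=\sum_{s,t}\ \sum_{(x,y)\text{ not }m\text{-linked}}\ \sum_{z\text{ that }m\text{-splits }(x,y)}W^s_{il}(x,z)\,W^t_{lj}(z,y).$$

Consider the nonzero terms with $s\le t$. By the claim, $z\in I_s(x)$ and $y\in I_t(x)$, and both intervals are active. We count these terms as follows.

- There are $N$ choices of $x$, and then at most $(2R)^2$ choices of $(s,t)$.
- There are at most $2^t$ choices of $y$.
- Since $(x,y)$ is not $m$-linked, there are fewer than $2^s/P$ choices of $z$.

Each term is at most $(kD)^2/2^{s+t}$, so their total is at most $4NR^2k^2D^2/P$. The terms with $s>t$ satisfy the same bound, with the roles of $x$ and $y$ exchanged. Thus $\Gamma\le8Nk^2/M^3$.

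Unfolding the recursion from $\beta_{1k}$ takes $k-2$ splits, so $\beta_{1k}\le8Nk^3/M^3\le N/4$. By (2), the $(k-1)$-linked pairs carry total weight at least $N/2$ in $W_{1k}$. Applying the claim once more gives
$$\frac N2\le kD\sum_{x}\ \sum_{t:\ I_t(x)\text{ active}}\frac{\big|\{y\in I_t(x):(x,y)\text{ is }(k-1)\text{-linked}\}\big|}{2^t}.$$

So in the experiment of the lemma, the expected number of chosen points that form a $(k-1)$-linked pair with $x$ is at least $N/(2kDn)\ge1/(2kDM)$. At most $2R$ points are chosen. Hence there is at least one such point with probability at least $1/(4kDMR)\ge M^{-41}$. ∎

### 3.2 The Main Algorithm

> **Procedure `Explore`**
>
> **Input:** query access to $f$, and the parameters $k$ and $\varepsilon$.
>
> **Output:** a $k$-chain, or *fail*.
>
> 1. Choose the offset. Draw each sample $T(I)$ when it is first needed, and store it.
> 2. Choose a uniformly random $x_0\in[n]$, query it, and perform a direct trial at $x_0$. Set $Q=\{x_0\}$.
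> 3. Repeat the following $\lceil\log k\rceil+1$ times. For each $x$ that is in $Q$ at the start of the repetition:
>    - query $T(I)$ for every ancestor $I$ of $x$, and determine the active ancestors of $x$;
>    - from each active ancestor, draw $M^{82}$ fresh uniformly random points, query them, and add them to $Q$.
> 4. If the queried points contain a $k$-chain, output it. Otherwise output *fail*.

**Proof of Theorem 3.1.** If the first alternative of Theorem 2.8 holds, Step 2 finds a $k$-chain with probability at least $M^{-8}$.

Otherwise, view the samples $T(\cdot)$ as drawn in advance. With probability at least $1/2$ there is a block system of deficit at most $N/4$. Condition on an offset and samples for which this holds. By Lemma 3.4, with probability at least $M^{-41}$, the set $Q$ contains a $(k-1)$-linked pair after the first repetition of Step 3. Assume that it does.

We maintain a sequence of points of $Q$ in which each consecutive pair is $m$-linked for some $m$, and these numbers $m$ add up to $k-1$. Initially the sequence is the pair just found.

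Consider a consecutive pair with $m\ge2$. Some active ancestor of one of its two points has at least a $1/P$ fraction of points that $m$-split the pair. The next repetition draws $M^{82}$ fresh points from that ancestor. Except with probability $e^{-M}$, one of them $m$-splits the pair, and we insert it into the sequence.

Each repetition halves the largest $m$, rounding up. After $\lceil\log k\rceil$ repetitions all pairs are $1$-linked, and the sequence is a $k$-chain. There are $k-2$ insertions in total, so all succeed with probability at least $1-ke^{-M}\ge1/2$. The overall success probability is at least $M^{-41}/4\ge M^{-42}$. ∎

### 3.3 Query Complexity and Running Time

**Proof of Lemma 3.2.** Each repetition multiplies $|Q|$ by at most $1+2RM^{82}\le M^{101}$. So $|Q|\le M^{O(\log k)}$ throughout. Each point of $Q$ accounts for $O(M^{34}\log n)$ queries to the samples of its ancestors.

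A point and the samples of all its ancestors can be queried in a single round. Thus one round suffices for Step 2, and one more for each repetition of Step 3. ∎

**Proof of Theorem 1.1.** Run $3M^{42}$ independent copies of `Explore` in parallel. By Theorem 3.1, one of them succeeds with probability at least $1-e^{-3}>9/10$. Lemma 3.2 gives the bounds on queries and rounds.

For the running time, store the samples in the visited part of the dyadic tree. Classifying an interval takes $M^{O(1)}$ operations. Step 4 is an LIS computation on the queried points, which takes time $O(q\log q)$. ∎

**Remark 3.5.** Take $M\ge Ck\log n/\varepsilon$ and declare every dyadic interval active. Then every link is caught by its home, and each point still has at most $2R$ active ancestors. Lemmas 2.5 and 3.4 apply unchanged, and the samples $T(\cdot)$ are not needed. This gives a non-adaptive algorithm making $(k\log n/\varepsilon)^{O(\log k)}$ queries. Its exponent matches the lower bound of [BCLW19] up to a constant factor.

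## 4 Monotone Patterns on Grids

On grids we use blocks at every scale and extend the chain one point at a time.

**Proof of Theorem 1.3.** We first find many disjoint chains. Let $X$ be the set of points covered by a maximal family of disjoint $k$-chains. If $X$ is not the whole grid, its complement can be partitioned into at most $k-1$ nonempty antichains of $\prec$, according to the length of the longest chain in the complement ending at each point. Let $Y$ be one of them, and define
$$\tilde f(x)=\max\{f(y):y\in Y,\ y\ge x\},$$
with $\tilde f(x)=\min_Yf$ if there is no such $y$. The function $\tilde f$ is non-increasing and agrees with $f$ on $Y$. Replacing $f$ by $\tilde f$ on $X$ makes $X\cup Y$ an antichain, and so makes the function $k$-free. Hence the family has $N\ge\varepsilon n^d/k$ chains. Define the sets $L_j$ and the links as before.

Enlarge the side of the grid to the next power of two, ignoring any samples that fall outside $[n]^d$. A *box* is a product of $d$ dyadic intervals. Every point lies in $\Lambda=(\lceil\log n\rceil+1)^d$ boxes, so the boxes have total volume at most $\Lambda(2n)^d$. Put $D'=8k^22^d\Lambda/\varepsilon$.

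Group the links of each gap by the smallest box $B$ containing both of their points. In each coordinate, either $B$ has length one, or all left points of the group lie in its lower half and all right points lie in its upper half. Sort the group by the values of its left points. Then $a\prec b'$ whenever $(a,b)$ comes before $(a',b')$.

The construction in Lemma 2.5 now gives blocks $(U,V)$ in $B$ with $|U|=|V|\ge|B|/D'$, and leaves at most $4|B|/D'$ links' worth of left points unused. Over all boxes and gaps, the number of unused left points is at most $4k\Lambda(2n)^d/D'\le N/2$. The number of unused right points is the same.

Call every point of $L_k$ *good*. For $j=k-1,\dots,1$ and each block $(U,V)$ of gap $j$, call all points of $U$ good if at least a $1/(4k)$ fraction of $V$ is good. In passing from $L_{j+1}$ to $L_j$, the number of good points drops by at most $N/(4k)$ plus the number of unused right points of gap $j$. So $L_1$ has at least $N/4$ good points. Moreover, every good $x\in L_j$ with $j<k$ lies in a box in which at least a $1/(4kD')$ fraction of the points are good points $y\in L_{j+1}$ with $x\prec y$.

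The algorithm starts from a uniformly random point of $[n]^d$. It then repeats the following step $k-1$ times: for every point chosen so far and every box containing it, choose $\lceil4k^2D'\rceil$ uniformly random points of the box. Finally, it queries all chosen points.

The starting point is a good point of $L_1$ with probability at least $\varepsilon/(4k)$. In that case, each step extends the chain by a good point except with probability $e^{-k}$, so a $k$-chain is found with probability at least $1/2$. Repeating $O(k/\varepsilon)$ times gives success probability $9/10$. No choice depends on the values of $f$, and the number of queries is
$$O(k/\varepsilon)\cdot\big(1+\Lambda\lceil4k^2D'\rceil\big)^{k-1}=\big(k(2\log n)^d/\varepsilon\big)^{O(k)}.\qquad∎$$
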